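\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lis}{\mathrm{lis}}
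\newcommand{\Lic}{\mathrm{Lic}}
\newcommand{\Bet}{\mathrm{Bet}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\textnormal{ét}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{The Oka principle for motivic cohomology above the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki identified the étale Chow groups of a commutative complex Banach
algebra with the even integral cohomology of its Gelfand spectrum.
We prove that étale motivic cohomology of weight $q$ agrees with the
cohomology of the spectrum in every degree $n$ with $q<n\leq2q$, and that
this range is optimal. We settle Aoki's form of Taylor's question:
the $n$th cohomology group is a finitary functor of the underlying ring
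if and only if $n\neq1$. We also compute the ordinary Chow groups.
Totaro's refined cycle map identifies them with
$\MU^{2*}\otimes_{\MU^*}\ZZ$ of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative and unital, and all Banach algebras are complex.
We write $\Sp(A)$ for the Gelfand spectrum of $A$, and $\cC(X)$ for the
ring of continuous functions on a compactum (a compact Hausdorff space)
$X$. A functor is \emph{finitary} if it preserves filtered colimits.

\subsection{Taylor's question}

Shilov, Arens--Royden, and Forster described $H^n_\Bet(\Sp(A);\ZZ)$ in terms
of $A$ for $n=0$, $1$, $2$, and Taylor~\cite{Tay} asked for such a
description when $n\geq3$. Aoki \cite[Question~1.6]{Ao1} made the problem
precise as follows.

\begin{question}\label{q:taylor}
For which $n\geq0$ is $A\mapsto H^n_\Bet(\Sp(A);\ZZ)$ the restriction to
Banach algebras of a finitary functor from rings to abelian groups?
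\end{question}

He considered the left Kan extension $\ZZ(q)^\Lic$ of étale motivic
cohomology from smooth $\QQ$-algebras, together with a \emph{cycle map}
\begin{equation}\label{e:cycle}
H^n_\Lic(A;\ZZ(q))\to H^n_\Bet(\Sp(A);\ZZ(q)).
\end{equation}
The following \cite[Theorem~A]{Ao1} answers the question for even $n$.

\begin{theorem}[Aoki]\label{aoki}
The map \eqref{e:cycle} is bijective for $n=2q$.
\end{theorem}

Our first result gives the exact range of this comparison.

\begin{Theorem}\label{main}
Let $A$ be a Banach algebra and $q\geq0$. The map \eqref{e:cycle} is
bijective for
\[
q<n\leq2q.
\]
It is surjective for $n=q$, and it is an isomorphism onto the torsion
subgroup for $n=2q+1$.
\end{Theorem}

For $q\geq1$, bijectivity fails in every degree $n\geq0$ outside this
range; see Proposition~\ref{sharp}. The range contains $n=2q-1$ as soon as
$q\geq2$, so all odd degrees $n\geq3$ are covered. The remaining degree is
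a true exception.

\begin{Theorem}\label{main-taylor}
The answer to Question~\ref{q:taylor} is: exactly for $n\neq1$.
For $n\geq2$, one can take
$R\mapsto H^n_\Lic(R\otimes\QQ;\ZZ(\lceil n/2\rceil))$.
\end{Theorem}

The closest earlier results below degree $2q$ are the rational
surjectivity for $n=2q-1$ in \cite[Theorem~C]{Ao1}, and the computation
in \cite{Ao2} of the Elmanto--Morrow motivic cohomology of $\cC(X)$, where
the cycle map is shown to be bijective for $n\geq2q$ and surjective for
$n=2q-1$. The rational form of Theorem~\ref{main} for $n=2q-1$ is the
motivic counterpart of the classical equality
$SK_1(A)=\pi_0\mathrm{SL}(A)$; see \cite[\S7]{Mil}.

\subsection{Ordinary Chow groups}

Let $\ZZ(q)^\lis$ be the left Kan extension of ordinary motivic cohomology,
and put $\CH^q(A)=H^{2q}_\lis(A;\ZZ(q))$. By \cite[Example~5.7]{Ao1}, the
map $\CH^2(A)\to H^4_\Bet(\Sp(A);\ZZ)$ need not be surjective. We show that
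ordinary Chow groups nevertheless obey an Oka principle, with a different
topological side. Totaro~\cite{Tot} factored the cycle map of a smooth
variety through $\MU^{2*}\otimes_{\MU^*}\ZZ$, and his map extends to Banach
algebras.

\begin{Theorem}\label{main-chow}
For every Banach algebra $A$ and $q\geq0$, Totaro's map is an isomorphism
\[
\CH^q(A)\simeq\bigl(\MU^{2*}(\Sp(A))\otimes_{\MU^*}\ZZ\bigr)^{2q}.
\]
\end{Theorem}

If $K\subset\CC^m$ is polynomially convex and compact, the ring $\cO(K)$ of
holomorphic germs is a filtered colimit of Banach algebras whose spectra
are neighborhoods shrinking to $K$. So on such a set, the obstruction of
Atiyah--Hirzebruch~\cite{AH}, in Totaro's form, is the only one.

\begin{corollary}
A class in $H^{2q}_\Bet(K;\ZZ)$ comes from $\CH^q(\cO(K))$ if and only if it
lifts to $\MU^{2q}(K)$.
\end{corollary}

\subsection{Outline}

Section~\ref{s:rec} collects what we use from~\cite{Ao1}.
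In Section~\ref{s:rational} we prove the following.

\begin{Theorem}\label{main-q}
For a Banach algebra $A$, the cofiber of
$\QQ(q)^\lis(A)\to\Gamma_\Bet(\Sp(A);\QQ(q))$ has no cohomology in degrees
$q\leq n\leq2q$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be the cofiber of
$\ZZ(q)^\Lic(A)\to\Gamma_\Bet(\Sp(A);\ZZ(q))$. By
Theorem~\ref{known}\,(iii), $C/p=0$ for every prime $p$. Hence
$C\simeq C\otimes\QQ$, which is the cofiber in Theorem~\ref{main-q} by
Theorem~\ref{known}\,(i). Thus $H^n(C)=0$ for $q\leq n\leq2q$. Also
$H^{2q+1}(C)=H^{2q+1}_\Bet(\Sp(A);\QQ(q))$, since $\QQ(q)^\lis(A)$ lies in
degrees at most $2q$. The long exact sequence gives all three assertions.
\end{proof}

With finite coefficients, $\FF_p(q)^\lis$ does not satisfy étale descent,
so the comparison theorems for étale cohomology in \cite{Ao1,Ben} do not
compute it. In Section~\ref{s:finite} we compare $A$ directly with
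$\cC(\Sp(A))$, adjoining one complex conjugate function at a time.

\begin{Theorem}\label{main-p}
For a Banach algebra $A$, a prime $p$, and $q\geq0$, the Gelfand transform
induces an equivalence $\FF_p(q)^\lis(A)\simeq\FF_p(q)^\lis(\cC(\Sp(A)))$.
\end{Theorem}

This reduces Theorem~\ref{main-chow} to $A=\cC(X)$. We treat that case in
Section~\ref{s:chow}, using a theorem of Kollár--Voisin and the description
of $\MGL$ by Hilbert schemes. Section~\ref{s:rest} finishes the proof of
Theorem~\ref{main-taylor} and shows that the range is optimal.
Theorems~\ref{main} and~\ref{main-taylor} do not depend on
Sections~\ref{s:finite} and~\ref{s:chow}.

\subsection*{Convention}

Complexes are indexed cohomologically, and $\Gamma$ and Kan extensions are
derived. Cohomology theories on compacta are taken in the Čech sense.
Smooth varieties are quasiprojective over $\CC$ and may be disconnected.

\section{Recollection: motivic cohomology and continuity}\label{s:rec}

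\subsection{Motivic cohomology}

The functors $\ZZ(q)^\lis$ and $\ZZ(q)^\Lic$ are finitary. Smooth
$\CC$-algebras are ind-smooth over $\QQ$, so on $\CC$-algebras we may form
the Kan extensions from smooth $\CC$-algebras instead. The following is
\cite[Proposition~3.1, Theorems~B and~D]{Ao1}.

\begin{theorem}[Aoki]\label{known}
Let $A$ be a Banach algebra and $q\geq0$.
\begin{enumerate}
\item $\QQ(q)^\lis(A)\simeq\QQ(q)^\Lic(A)$.
\item The cycle map $\CH^q(A)\otimes\QQ\to H^{2q}_\Bet(\Sp(A);\QQ(q))$ is
bijective.
\item The cycle map $\FF_p(q)^\Lic(A)\to\Gamma_\Bet(\Sp(A);\FF_p(q))$ is an
equivalence for every prime $p$.
\end{enumerate}
\end{theorem}

For every $\QQ$-algebra $R$, we have $\ZZ(q)^\lis(R)\in\D^{\leq2q}$. Hence
$\CH^q(R)$ is the ordinary colimit of $\CH^q(B)$ over smooth algebras
$B\to R$. If $R$ is local, the Kan extension can be computed from the local
rings of smooth algebras, whose motivic cohomology vanishes above the
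weight. Therefore
\begin{equation}\label{e:local}
\ZZ(q)^\lis(R)\in\D^{\leq q}\quad\text{for local $R$.}
\end{equation}
Connective $K$-theory is left Kan extended from smooth algebras, by a
theorem of Bhatt--Lurie \cite[Example~A.0.6]{EHKSY}. So the rational
splitting on smooth algebras~\cite{Rio} gives a natural equivalence
\begin{equation}\label{e:split}
K_{\geq0}(R)\otimes\QQ\simeq\bigoplus_{q\geq0}\QQ(q)^\lis(R)[2q].
\end{equation}

\subsection{Continuity}

A functor $F$ is \emph{henselian invariant} if $F(R)\simeq F(R/I)$ for
every henselian pair $(R,I)$. For a polynomially convex compactum $K$, let
$\cA(K)$ be the uniform closure of the polynomials on $K$. The following is
\cite[4.12--4.15]{Ao1}, which builds on an argument of Gabber.

\begin{theorem}[Aoki]\label{cont}
Let $F$ be a finitary henselian-invariant functor from $\CC$-algebras to
sets.
\begin{enumerate}
\item $F$ preserves filtered colimits formed in Banach algebras.
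\item $F$ inverts every morphism of Banach algebras that has dense image
and induces a homeomorphism of spectra.
\item $F(\cO(K))\simeq F(\cA(K))$ for every polynomially convex compactum
$K$.
\item $F(R)\simeq F(A)$ if $R$ is a dense subalgebra of a Banach algebra
$A$ that contains $(1+z)^{-1}$ for all $z\in R$ with $\lVert z\rVert<1$,
and contains the root near $1$ of
\begin{equation}\label{e:hensel}
T^d(T-1)+a_dT^d+\dots+a_0
\end{equation}
for all $a_i\in R$ of norm less than a certain constant $\epsilon_d$.
\end{enumerate}
\end{theorem}

For a semialgebraic polynomially convex compactum $K$, the ring $\cO(K)$ is
noetherian by Frisch's theorem~\cite{Fri}, and regular. By Popescu's
theorem it is ind-smooth over $\CC$.

\subsection{Homotopies}

Let $A$ be a Banach algebra. For $t\in[0,1]$, let $A_t$ be the ring of germs
at $t$ of continuous maps $[0,1]\to A$. For a functor $E$ from
$\CC$-algebras to spectra or complexes, put
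\[
E^\tp(A)=\lvert E(\cC(\Delta^\bullet,A))\rvert,
\]
as in semi-topological $K$-theory~\cite{FW}. We abbreviate
$(\Lambda(q)^\lis)^\tp$ to $\Lambda(q)^\tp$. Since
$\Sp(\cC(\Delta^m,A))=\Delta^m\times\Sp(A)$, the cycle map factors through
$\Lambda(q)^\tp(A)$. The germ argument in the next lemma is familiar from
$K$-theory with finite coefficients; see~\cite{Ros}.

\begin{lemma}\label{homotopy}
Let $E$ be a finitary functor from $\CC$-algebras to $\D(\ZZ)$, and let
$q\in\ZZ$. Suppose that evaluation gives $H^nE(A_t)\simeq H^nE(A)$ for all
$A$, all $t$, and all $n>q$. Then $H^nE(A)\simeq H^nE(\cC(\Delta^m,A))$ for
$n>q$ and all $m$, and the cofiber of $E(A)\to E^\tp(A)$ lies in
$\D^{\leq q-1}$.
\end{lemma}

\begin{proof}
Let $n>q$ and $\xi\in H^nE(\cC([0,1],A))$, with values $\xi_t\in H^nE(A)$.
The class $\xi$ and the constant class $\xi_t$ agree over $A_t$, hence over
a neighborhood of $t$. So $\xi_t$ is locally constant in $t$, and
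$\xi_0=\xi_1$. Thus $H^nE$ identifies homotopic homomorphisms, and
contracting $\Delta^m$ proves the first claim.

Let $C_m$ be the cofiber of the split map $E(A)\to E(\cC(\Delta^m,A))$. We
have $C_m\in\D^{\leq q}$ and $C_0=0$. The skeletal filtration gives
$\lvert C_\bullet\rvert\in\D^{\leq q-1}$.
\end{proof}

\section{Rational coefficients}\label{s:rational}

We prove Theorem~\ref{main-q} by passing through $\QQ(q)^\tp(A)$.

\subsection{Excision for germs}

The ring $A_t$ is far from local, but excision lets us replace it by a
local ring. We use \cite[Theorem~C]{SW}.

\begin{theorem}[Suslin--Wodzicki]\label{sw}
Let $I$ be a nonunital ring. Suppose that any $a_1,\dots,a_m\in I$ can be
written as $a_i=b_icd$ with $b_i,c,d\in I$, where $c$ and $cd$ have the same
annihilator in $I$. Then $K_*(R,I)$ does not depend on the ring $R$
containing $I$ as an ideal.
\end{theorem}

\begin{proposition}\label{germ}
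For $n>q$, we have $H^n_\lis(A_t;\QQ(q))\simeq H^n_\lis(A;\QQ(q))$.
Consequently, the cofiber of $\QQ(q)^\lis(A)\to\QQ(q)^\tp(A)$ lies in
$\D^{\leq q-1}$.
\end{proposition}

\begin{proof}
Write $A_t=A\oplus I$, where $I$ consists of the germs vanishing at $t$.
Given $a_1,\dots,a_m\in I$, let $h(s)=\max_i\lVert a_i(s)\rVert$. Put
$c=d=h^{1/4}$, and put $b_i=a_i/h^{1/2}$, extended by zero where $h=0$. The
germ $b_i$ is continuous because $\lVert b_i\rVert\leq h^{1/2}$. The germs
$c$ and $cd$ are scalar-valued with the same zeros, so they have the same
annihilator. Theorem~\ref{sw} now gives
$K_*(\CC\oplus I,I)\simeq K_*(A_t,I)$.

Both $\CC\oplus I\to\CC$ and $A_t\to A$ are split. By \eqref{e:split}, the
kernels of
\[
H^n_\lis(\CC\oplus I;\QQ(q))\to H^n_\lis(\CC;\QQ(q)),\qquad
H^n_\lis(A_t;\QQ(q))\to H^n_\lis(A;\QQ(q))
\]
are therefore isomorphic. The ring $\CC\oplus I$ is local, since every
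element of $1+I$ is invertible near $t$. By \eqref{e:local}, the first
kernel vanishes for $n>q$. The last assertion follows from
Lemma~\ref{homotopy}.
\end{proof}

\subsection{The topological theory}

\begin{proposition}\label{top}
The cycle map gives
$\QQ(q)^\tp(A)\simeq\tau^{\leq2q}\Gamma_\Bet(\Sp(A);\QQ(q))$.
\end{proposition}

\begin{proof}
Put $T(A)=\QQ(q)^\tp(A)[2q]$, which is connective, and
$T'(A)=\Gamma_\Bet(\Sp(A);\QQ(q))[2q]$. We show by induction on $i\geq0$
that $\pi_iT\to\pi_iT'$ is bijective for all Banach algebras. The group
$\pi_0T(A)$ is the coequalizer of
$\CH^q(\cC([0,1],A))\otimes\QQ\rightrightarrows\CH^q(A)\otimes\QQ$. So the
case $i=0$ follows from Theorem~\ref{known}\,(ii).

The spectrum $(K_{\geq0})^\tp(A)$ is the connective topological $K$-theory
of $A$; see \cite[Section~10]{Sch}. By \eqref{e:split}, $T$ is a natural
summand of its rationalization. Hence $T$ is homotopy invariant, preserves
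finite products, and satisfies Mayer--Vietoris in nonnegative homotopical
degrees for the Milnor square
\[
\cC(S^1,A)=\cC([0,1],A)\times_{A\times A}A.
\]
This gives $\pi_iT(\cC(S^1,A))\simeq\pi_iT(A)\oplus\pi_{i+1}T(A)$ for
$i\geq0$. The same square gives the corresponding decomposition for $T'$,
and the two are compatible because $T\to T'$ is natural. So the case $i$
for $\cC(S^1,A)$ implies the case $i+1$ for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-q}]
By Propositions~\ref{germ} and~\ref{top}, the cofiber is an extension of an
object of $\D^{\geq2q+1}$ by an object of $\D^{\leq q-1}$.
\end{proof}

In terms of $K$-theory, the weight-$q$ part of $K_i(A)\otimes\QQ$ is thus
$H^{2q-i}_\Bet(\Sp(A);\QQ)$ whenever $q>i\geq0$.

\section{Finite coefficients}\label{s:finite}

In this section we prove Theorem~\ref{main-p}. Fix $p$, $q$, and $n$. For a
$\CC$-algebra $R$, put
\[
F(R)=\varinjlim_{B\to R}H^n(B;\FF_p(q)),
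\]
the ordinary colimit of abelian groups over smooth $\CC$-algebras $B$. This
is a finitary functor. We also write $F(Y)$ for its value on a smooth affine
variety $Y$.

\subsection{Relative curves}

The use of relative Picard groups below goes back to the rigidity theorems
of Suslin, Gabber, and Suslin--Voevodsky; see~\cite{SV}. Our curves need not
have good compactifications, so we use the six operations in place of
finite correspondences.

Let $S$ be a smooth affine variety and $U$ an affine variety étale over
$S\times\Aff^1$, with projection $\pi\colon U\to S$. By Zariski's main
theorem, there is an open immersion $j\colon U\to\overline U$ with
$\overline U$ finite over $S\times\PP^1$. Let $D$ be the reduced complement.
For $\Spec R\to S$, let $P(R)$ be the group of isomorphism classes of line
bundles on $\overline U_R$ with a trivialization on $D_R$. The functor $P$
is finitary. A section $s$ of $U_R\to\Spec R$ is a Cartier divisor on
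$\overline U_R$ disjoint from $D_R$, so it defines $[s]\in P(R)$.

\begin{lemma}\label{pairing}
For ind-smooth $\CC$-algebras $R$ over $S$, there are a homomorphism
$\deg\colon P(R)\to H^0(\Spec R;\ZZ)$ and a biadditive pairing
$P(R)\times F(U)\to F(R)$, both natural in $R$, such that
\[
\deg[s]=1,\qquad
\langle[s],\alpha\rangle=s^*\alpha,\qquad
\langle L,\pi^*\beta\rangle=\deg(L)\,\beta|_R
\]
for $\alpha\in F(U)$ and $\beta\in F(S)$.
\end{lemma}

\begin{proof}
We may assume that $R$ is smooth. We work with modules over the motivic
cohomology spectrum, whose six operations and fundamental classes are
described in~\cite{Deg}. The first Chern class is a map
$\Gamma_{\mathrm{Zar}}(-;\mathbb{G}_m)[-1]\to\ZZ(1)$ of presheaves on
$\CC$-schemes of finite type, where the target is represented by that
spectrum. Apply it to $\overline U_R$ and $D_R$ and take fibers. This gives
a homomorphism
\[
P(R)\to\Hom_{\overline U_R}(\mathbf1,j_!\mathbf1(1)[2])
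\simeq\Hom_R(\mathbf1,\pi_!\mathbf1(1)[2])
\simeq\Hom_R(\mathbf1,\pi_\sharp\mathbf1).
\]
Here we use that $\overline U_R$ is proper over $R$, and purity for the
smooth curve $U_R$. The homomorphism is compatible with base change.

The class $\alpha$ gives a map $\pi_\sharp\mathbf1\to\FF_p(q)[n]$, and
composing with it defines the pairing. Composing with the counit
$\pi_\sharp\mathbf1\to\mathbf1$ defines the degree. The third identity is
then immediate. The first Chern class of $[s]$ is the image of the
fundamental class of the divisor $s$. Under purity it therefore becomes the
map $\mathbf1\to\pi_\sharp\mathbf1$ induced by $s$, which proves the other
two identities.
\end{proof}

\subsection{Henselian invariance}

Rigidity for smooth affine henselian pairs is due to Druzhinin~\cite{Dru}.
The form we need follows quickly from Lemma~\ref{pairing}.

\begin{proposition}\label{rigid}
The functor $F$ is henselian invariant, and
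$F(R)\simeq H^n_\lis(R;\FF_p(q))$ for every $\CC$-algebra $R$.
\end{proposition}

\begin{proof}
Let $(R,I)$ be a henselian pair and $Y$ a smooth affine variety. We claim
that if $f_0,f_1\in Y(R)$ agree modulo $I$, then $f_0^*=f_1^*$ as maps
$F(Y)\to F(R)$.

Embed $Y$ in $\Aff^d$ and split the normal sequence. An affine neighborhood
of the zero section in the normal bundle is étale over $\Aff^d$ and retracts
onto $Y$. So we may assume that $Y$ is étale over $\Aff^d$. A lift to $R$ of
a point of $Y(R/I)$ is then the same as a lift of its $d$ coordinates.
Changing one coordinate at a time, we may assume that $f_0$ and $f_1$ agree
over $S=\Aff^{d-1}$.

Put $U=Y$. The map $(f_0,f_1)$ factors through the henselization of
$U\times_SU$ along the diagonal. We may thus assume that $R$ is this
henselization, which is ind-smooth. The Kummer sequence for the pair
$(\overline U_R,D_R)$ gives an injection
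\[
P(R)/p\to H^2_\et(\overline U_R;j_!\mu_p).
\]
By proper base change and its affine analog~\cite{Gab}, the target does not
change when $R$ is replaced by $R/I$. Hence $[f_0]-[f_1]\in pP(R)$, and
Lemma~\ref{pairing} proves the claim.

Every point of $Y(R/I)$ lifts to $Y(R)$. By the claim, pulling back along a
lift is a well-defined map $F(R/I)\to F(R)$. It is inverse to restriction.

Finally, a finitary henselian-invariant functor, extended to derived rings
through $\pi_0$, is left Kan extended from smooth algebras by
\cite[Proposition~A.0.1]{EHKSY}. So the derived Kan extension of each
cohomology presheaf of $\FF_p(q)$ is discrete. The Postnikov filtration of
$\FF_p(q)$ now gives the second assertion.
\end{proof}

\begin{corollary}\label{p-top}
For a Banach algebra $A$, we have $\FF_p(q)^\lis(A)\simeq\FF_p(q)^\tp(A)$.
\end{corollary}

\begin{proof}
As $J$ runs through the compact neighborhoods of $t$ in $[0,1]$, the colimit
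of $\cC(J,A)$ is $A_t$ in rings and $A$ in Banach algebras. So
$F(A_t)\simeq F(A)$ for every $n$, by Theorem~\ref{cont}\,(i). Apply
Lemma~\ref{homotopy} with an arbitrarily negative bound.
\end{proof}

\subsection{Adjoining a conjugate}

Let $K\subset\CC^m$ be a polynomially convex compactum. An \emph{étale
neighborhood} of $K$ is an affine variety $S$ étale over $\Aff^m$ together
with a lift $\Spec\cO(K)\to S$. Their coordinate rings form a filtered
system. Let $\cN(K)$ be its colimit.

\begin{lemma}\label{nash}
We have $F(\cN(K))\simeq F(\cO(K))\simeq F(\cA(K))$.
\end{lemma}

\begin{proof}
Suppose that $Q\in\cN(K)[T]$ has a root in $\cO(K)$ at which $Q'$ is
invertible. Adjoining this root gives an étale algebra mapping to $\cO(K)$,
so the root lifts to a root in $\cN(K)$. This applies to $(1+z)T-1$ when
$\lVert z\rVert_K<1$. It also applies to \eqref{e:hensel} when the
coefficients are small on $K$, since the root near $1$ is simple at each
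point of $K$ and is holomorphic by the implicit function theorem.

It follows that the kernel of $\cN(K)\to\cA(K)$ is a henselian ideal, and
that the image, which is dense, satisfies the hypotheses of
Theorem~\ref{cont}\,(iv). So $F(\cN(K))\simeq F(\cA(K))$. Now use
Theorem~\ref{cont}\,(iii).
\end{proof}

Assume from now on that $K$ is semialgebraic. Fix a coordinate $z_i$ and put
\[
K'=\{(z,\overline{z_i}):z\in K\}\subset\CC^{m+1},\qquad
R=\cO(K),\qquad R'=\cO(K').
\]
The set $K'$ is semialgebraic. It is polynomially convex because
$\lvert w-\overline{z_i}\rvert^2$ is a plurisubharmonic function of $(z,w)$.
The projection $K'\to K$ is a homeomorphism and induces an injection
$R\to R'$.

The next lemma replaces a continuous section of a curve by a holomorphic
line bundle.

\begin{lemma}\label{section}
Let $S$ be an étale neighborhood of $K$, and let $U\to S\times\Aff^1$ be a
morphism of étale neighborhoods of $K'$. Let $s\in U(R')$ be the given
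point. Then there is $L\in P(R)$ with $L|_{R'}-[s]\in pP(R')$.
\end{lemma}

\begin{proof}
Consider the compactum $Z=\overline U(\CC)\times_{S(\CC)}K$, with the sheaf
$\cO$ of holomorphic germs on the analytification of $\overline U_R$. Let
$\mathcal I\subset\cO$ be the ideal of $D_R$. We use relative GAGA over $K$
(see \cite{Bin} and~\cite{Ben}): analytification is an equivalence from
coherent sheaves on a projective $R$-scheme to germs of coherent analytic
sheaves over $K$, and it preserves cohomology. It gives
\[
P(R)\simeq H^1\bigl(Z;\ker(\cO^\times\to(\cO/\mathcal I)^\times)\bigr).
\]
It also gives $H^2(Z;\mathcal I)=0$, since $\overline U_R$ is finite over
$\PP^1_R$ and so is covered by two affines.

The sequence
\[
0\to j_!\ZZ(1)\to\mathcal I\xrightarrow{\exp}
\ker(\cO^\times\to(\cO/\mathcal I)^\times)\to0
\]
is exact: over $U$ it is the exponential sequence, and at points of $D$ the
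logarithm inverts $\exp$. We obtain an exact sequence
\[
H^1(Z;\mathcal I)\to P(R)\to H^2(Z;j_!\ZZ(1))\to0,
\]
and a compatible one for $K'$. The third terms of the two sequences are
isomorphic, because $K'\to K$ is a homeomorphism. Choose $L\in P(R)$ with
the same image there as $[s]$. Then $L|_{R'}-[s]$ lies in the image of a
complex vector space, so it is divisible by $p$.
\end{proof}

\begin{proposition}\label{step}
The map $F(R)\to F(R')$ is bijective.
\end{proposition}

\begin{proof}
By Lemma~\ref{nash}, each element of $F(R')$ is $s^*\alpha$ for some étale
neighborhood $U$ of $K'$ and $\alpha\in F(U)$. Choose $L$ as in
Lemma~\ref{section}, with $S=\Aff^m$. Then $\langle L,\alpha\rangle\in F(R)$
maps to $\langle[s],\alpha\rangle=s^*\alpha$. This proves surjectivity.

By Lemma~\ref{nash} again, an element of the kernel is $\beta|_R$ for some
$\beta\in F(S)$, and $\pi^*\beta=0$ on some étale neighborhood
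$U\to S\times\Aff^1$ of $K'$. Choose $L$ for this $U$. Its degree is $1$
modulo $p$, since this holds over $R'$ and $R\to R'$ is injective. Hence
$\beta|_R=\langle L,\pi^*\beta\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-p}]
By Proposition~\ref{rigid}, we must show $F(A)\simeq F(\cC(\Sp(A)))$. The
algebra $A$ is the filtered union of its closed topologically finitely
generated subalgebras $A_i$, and $\cC(\Sp(A))$ is the Banach colimit of the
$\cC(\Sp(A_i))$. By Theorem~\ref{cont}\,(i), we may assume that $A$ is
topologically finitely generated. Its spectrum is then a polynomially convex
set $K\subset\CC^m$, and Theorem~\ref{cont}\,(ii) reduces us to $A=\cA(K)$.
Write $K$ as a filtered intersection of compact polynomial polyhedra. By
Theorem~\ref{cont}\,(i) again, we may assume that $K$ is semialgebraic.

Now apply Proposition~\ref{step} successively to $z_1,\dots,z_m$. Together
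with Lemma~\ref{nash}, this gives $F(\cA(K))\simeq F(\cA(\widetilde K))$,
where $\widetilde K=\{(z,\overline z):z\in K\}$. By Stone--Weierstrass,
$\cA(\widetilde K)=\cC(K)$.
\end{proof}

\subsection{Application to integral coefficients}

\begin{corollary}\label{oka}
Let $n>q$, or $n=q=0$. The functor $H^n_\lis(-;\ZZ(q))$ inverts the maps
$A\to\cC(\Sp(A))$ and $A\to\cC([0,1],A)$ for every Banach algebra $A$.
\end{corollary}

\begin{proof}
For $n=q=0$, this is Shilov's theorem. Let $n>q$. The cofiber of
$\ZZ(q)^\lis(A)\to\ZZ(q)^\tp(A)$ is rational by Corollary~\ref{p-top}, so it
lies in $\D^{\leq q-1}$ by Proposition~\ref{germ}. It therefore suffices to
show that $\ZZ(q)^\tp$ inverts the two maps. Rationally this follows from
Proposition~\ref{top}. Modulo $p$ it follows from Theorem~\ref{main-p},
Corollary~\ref{p-top}, and the homotopy invariance obtained in the proof of
that corollary.
\end{proof}

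\section{Ordinary Chow groups}\label{s:chow}

We prove Theorem~\ref{main-chow}. For a smooth variety $Y$, write
$\Omega^q(Y)=\MGL^{2q,q}(Y)$. By \cite{Lev}, this is Levine--Morel
cobordism. By \cite{LM}, $\Omega^*(\CC)=\MU^*$ and
$\CH^*(Y)=\Omega^*(Y)\otimes_{\MU^*}\ZZ$.

Let $X$ be a compactum. A smooth affine variety $Y$, a continuous map
$x\colon X\to Y(\CC)$, and a class $\xi\in\Omega^q(Y)$ determine classes
\[
x^*\xi_\CH\in\CH^q(\cC(X)),\qquad x^*\xi_\MU\in\MU^{2q}(X).
\]
Every element of $\CH^q(\cC(X))$ has the form $x^*\xi_\CH$. Totaro's map
sends it to the image of $x^*\xi_\MU$ in $\MU^{2*}(X)\otimes_{\MU^*}\ZZ$.
For a general Banach algebra, we first apply the Gelfand transform.

\subsection{Finite syntomic correspondences}

Fix $q\geq0$ and a point $v$ of $V=(\PP^1)^q$. Let $\theta\in\Omega^q(V)$ be
the class of $v$. Let $\cH(Y)$ be the groupoid of correspondences
$\gamma=(Y\xleftarrow{f}W\xrightarrow{g}V)$ with $f$ finite syntomic. It is a
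commutative monoid under disjoint union.

The following is taken from \cite[Sections~3.4 and~4.1]{EHKSY}, with the
statement on Thom classes spelled out in \cite[Section~6]{HJNTY}. A similar
description of $\MGL\wedge V_+$ was found by Garkusha--Neshitov~\cite{GN}.

\begin{theorem}[Elmanto--Hoyois--Khan--Sosnilo--Yakerson]\label{ehksy}
Over $\CC$, the following hold.
\begin{enumerate}
\item Modules over $\MGL$ are equivalent to motivic spectra with finite
syntomic transfers, and $\MGL\wedge V_+$ is the free one on $V$. The
resulting map $\cH^\gp\to\Omega^\infty(\MGL\wedge V_+)$ is a motivic
equivalence.
\item There are maps $Z\mapsto[Z]$ from the moduli stacks of finite
quasi-smooth derived schemes of virtual codimension $r\geq0$ to
$\Omega^\infty\Sigma^{2r,r}\MGL$. They are compatible with products and
finite syntomic transfers, and they send the zero section of a vector bundle
to its Thom class.
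\end{enumerate}
\end{theorem}

Thus $\gamma\in\cH(Y)$ defines $\gamma^*\theta\in\Omega^q(Y)$. It is the
image of $\gamma$ under the $\MGL$-linear map
$\theta\colon\MGL\wedge V_+\to\Sigma^{2q,q}\MGL$.

\begin{lemma}\label{gysin}
If $f\colon Z\to Y$ is a finite morphism of smooth affine varieties, then
$[Z]$ is the Gysin class $f_*(1)$.
\end{lemma}

\begin{proof}
For a closed immersion of smooth varieties, deformation to the normal cone
identifies both classes, taken with supports, with the Thom class. In
general, choose $i\colon Z\to\Aff^N$ such that $(f,i)$ is a closed
immersion. The morphism
\[
Z\times\Aff^1\to Y\times\PP^N\times\Aff^1,\qquad
(z,t)\mapsto(f(z),t\,i(z),t)
\]
is finite. By homotopy invariance, the external product of either class
with the class of $0\in\PP^N$ is the class of the closed immersion
$(f,i)\colon Z\to Y\times\PP^N$. This external product is injective by the
projective bundle formula.
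\end{proof}

We also need \cite[Theorem~1.6]{KV}.

\begin{theorem}[Kollár--Voisin]\label{kv}
The Chow ring of a smooth projective variety $Y$ is generated as a group by
the classes $f_*(c_1(L_1)\cdots c_1(L_m))$, where $f\colon W\to Y$ is flat,
$W$ is smooth and projective, and the $L_i$ are line bundles on $W$.
\end{theorem}

Huang~\cite{Hua} extended this to algebraic cobordism and showed that very
ample $L_i$ suffice. We need a variant with finite maps.

\begin{proposition}\label{generate}
For a smooth affine variety $Y$, the classes $\gamma^*\theta$ with
$\gamma\in\cH(Y)$ generate the group $\Omega^q(Y)$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected. Choose a smooth projective
compactification $\overline Y$; then
$\Omega^*(\overline Y)\to\Omega^*(Y)$ is surjective. Since
$\Omega^r(\overline Y)=0$ for $r>\dim Y$, descending induction on $r$ shows
that the expressions in Theorem~\ref{kv} generate $\Omega^*(\overline Y)$
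over $\MU^*$. They even generate it as a group, as we may replace $W$ by its
product with a smooth projective variety.

Consider such a generator of degree $q$. The flat map
$f'\colon W'=W\times V\to\overline Y$ has relative dimension $m$, and the
generator equals
\[
f'_*\bigl(c_1(L_1)\cdots c_1(L_m)\cdot\theta\bigr),
\]
where everything is pulled back to $W'$.

For line bundles $L,N_1,\dots,N_r$ on $W'$, the formal group law expresses
\[
\sum_{J\subset\{1,\dots,r\}}(-1)^{\lvert J\rvert}
c_1\Bigl(L\otimes\bigotimes_{k\in J}N_k\Bigr)
\]
as a power series in their first Chern classes. This series vanishes when
any $c_1(N_k)$ is set to zero, so it is divisible by
$c_1(N_1)\cdots c_1(N_r)$. Take $r>\dim W'$ and all $N_k$ equal to one
sufficiently ample bundle $N$. We find that $c_1(L)$ is an integral
combination of the $c_1(L\otimes N^k)$ with $1\leq k\leq r$. We may
therefore assume that the $L_i$ are arbitrary line bundles on $W'$ that are
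very ample and separate any $\dim Y+1$ points.

For a section of such a bundle, vanishing on a given positive-dimensional
subvariety is a condition of codimension greater than $\dim Y$. So cutting
with a general section lowers the maximal fiber dimension over $\overline Y$
by one, as long as that dimension is positive. By Bertini, general sections
of $L_1,\dots,L_m$ thus cut out a smooth $Z\subset W'$ that is finite over
$\overline Y$ and transverse to $W\times\{v\}$. Since $Z$ and $\overline Y$
are smooth of the same dimension, $Z\to\overline Y$ is syntomic.

Let $\gamma$ be the restriction of $\overline Y\leftarrow Z\to V$ to $Y$. By
Theorem~\ref{ehksy}\,(ii) and Lemma~\ref{gysin}, $\gamma^*\theta$ is the
Gysin class of $Z\cap(W\times\{v\})$ over $Y$. This is the restriction of
our generator.
\end{proof}

\subsection{Betti realization}

For a presheaf $G$ of spaces or spectra on smooth affine varieties, put
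$\rho(G)=(G^\lis)^\tp(\CC)$, where $G^\lis$ is the left Kan extension. The
functor $\rho$ preserves colimits and sends $Y$ to $Y(\CC)$. So it is Betti
realization, and it inverts motivic equivalences~\cite{DI}. It is computed
by sifted colimits. Hence it commutes with finite products, with group
completion, and with $\Omega^\infty$ on presheaves of connective spectra.

Put $h=\MU\wedge V(\CC)_+$.

\begin{lemma}\label{realize}
The natural map $\rho(\cH)^\gp\to\Omega^\infty h$ is an equivalence.
\end{lemma}

\begin{proof}
For a motivic spectrum $E$, let $\rho(E)$ be the realization of its
underlying presheaf of spectra, and let $\mathrm{Re}(E)$ be its stable Betti
realization. There is a natural map $\rho(E)\to\mathrm{Re}(E)$ of exact
functors. The spectrum $\MGL\wedge V_+$ is a finite sum of spectra
$\Sigma^{2r,r}\MGL$ with $r\geq0$, and these take connective values on
smooth varieties. By Theorem~\ref{ehksy}\,(i), it suffices to show that the
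map is an equivalence for each of them.

For $E=\ZZ(r)$, it is the cycle map $\ZZ(r)^\tp(\CC)\to\ZZ(r)$. This is an
equivalence rationally by Proposition~\ref{top}. It is an equivalence modulo
$p$ by Corollary~\ref{p-top} and Suslin's computation of the mod-$p$ motivic
cohomology of $\CC$.

By \cite{Hoy,Spi}, the $m$th slice of $\MGL$ is a finite sum of copies of
$\ZZ(m)[2m]$, and the $m$th effective cover $f_m\MGL$ is the
$\Sigma^{2m,m}$-suspension of a very effective spectrum. In particular, the
Nisnevich homotopy sheaves of $\Sigma^{2r,r}f_m\MGL$ vanish below degree
$m$. So both $\rho$ and $\mathrm{Re}$ send it to an $m$-connective spectrum.
The cofiber of $\rho(\Sigma^{2r,r}\MGL)\to\mathrm{Re}(\Sigma^{2r,r}\MGL)$ is
therefore $m$-connective for every $m$.
\end{proof}

Let $\cH_d\subset\cH$ be the part of degree $d$. Let $H_{d,N}$ be the
Hilbert scheme of finite local complete intersections of length $d$ in
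$V\times\Aff^N$. It is a smooth variety. The forgetful map
$\varinjlim_NH_{d,N}\to\cH_d$ is a motivic equivalence; compare
\cite[Section~3.5]{EHKSY}. Indeed, the fiber of $H_{d,N}$ over a
correspondence $\gamma$ is open in the vector bundle $(f_*\mathcal O_W)^N$,
and the codimension of its complement tends to infinity with $N$. For the
same reason every $\gamma\in\cH_d(Y)$ with $Y$ affine has highly connected
fibers, and it lifts to some $H_{d,N}$ because $W$ embeds in
$Y\times\Aff^N$.

\begin{lemma}\label{hilb}
We have $\rho(\cH_d)\simeq\varinjlim_NH_{d,N}(\CC)$ and
$\Omega^\infty h\simeq\ZZ\times\varinjlim_d\rho(\cH_d)$, where the
transition maps in the second colimit add a fixed reduced point.
\end{lemma}

\begin{proof}
The first assertion was just explained. For the second, we show that
$H_{d,N}(\CC)$ is simply connected for $N\geq2$. Finite local complete
intersections are smoothable, so the reduced subschemes form a dense Zariski
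open subset. This subset is the unordered configuration space of the simply
connected manifold $V(\CC)\times\CC^N$, so its fundamental group is the
symmetric group. It surjects onto $\pi_1(H_{d,N}(\CC))$ because $H_{d,N}$ is
smooth.

A transposition is represented by the loop of subschemes $\{z^2=c\}$,
$\lvert c\rvert=1$, of a line, with the other points held fixed. This loop
bounds the disc $\lvert c\rvert\leq1$. So the fundamental group is trivial.
By the group completion theorem,
$\ZZ\times\varinjlim_d\rho(\cH_d)\to\rho(\cH)^\gp$ is a homology
equivalence. The components of the target are H-spaces with $H_1=0$, so it
is an equivalence. Now apply Lemma~\ref{realize}.
\end{proof}

\subsection{The comparison with complex cobordism}

\begin{proposition}\label{lift}
Let $X$ be a compactum and $q\geq0$.
\begin{enumerate}
\item Every element of $\MU^{2q}(X)$ has the form $x^*\xi_\MU$.
\item If $x^*\xi_\MU=0$, then $x^*\xi_\CH=0$.
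\end{enumerate}
\end{proposition}

\begin{proof}
A smooth affine $Y$, a map $x\colon X\to Y(\CC)$, and $\gamma\in\cH(Y)$
determine a class $x^*\gamma\in h^0(X)$. Its image under
$\theta\colon h^0(X)\to\MU^{2q}(X)$ is $x^*(\gamma^*\theta)_\MU$. These
classes form a submonoid, since two of them can be realized on the product
of the two varieties.

This submonoid generates $h^0(X)$ as a group. Indeed, by Lemma~\ref{hilb}
and compactness, a class is given on each piece of a finite clopen partition
of $X$ by a map to some $H_{d,N}(\CC)$, up to a multiple of the fixed point.
Let $J\to H_{d,N}$ be a Jouanolou device, that is, a vector bundle torsor
with $J$ affine. Then $J(\CC)\to H_{d,N}(\CC)$ is a homotopy equivalence, so
the map lifts to $J(\CC)$. Since $\theta$ is surjective, (i) follows.

We claim that
\[
u(x^*\gamma)=x^*(\gamma^*\theta)_\CH
\]
defines a homomorphism $u\colon h^0(X)\to\CH^q(\cC(X))$. The formula is
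additive, so we need only show that it is well defined on the submonoid.
Suppose that $x_0^*\gamma_0=x_1^*\gamma_1$, with $\gamma_i\in\cH(Y_i)$.
After partitioning $X$, we may assume that both correspondences have the
same constant degree. Adding the same number of fixed points to both does
not affect the claim. By Lemma~\ref{hilb}, we may then assume that the
$\gamma_i$ lift to maps $Y_i\to H_{d,N}$ for which the two composites
$X\to H_{d,N}(\CC)$ are homotopic.

As $Y_i$ is affine, these maps lift further to $J$, and the two resulting
maps $X\to J(\CC)$ are homotopic. The two Chow classes are the pullbacks of
a single class in $\CH^q(J)$ along these maps. So they are the two ends of a
class in $\CH^q(\cC(X\times[0,1]))$, and they agree by Corollary~\ref{oka}.
This proves the claim.

For $1\leq i\leq q$, let $e_i\colon V\to V$ replace the $i$th coordinate by
a constant. Then $e_i^*\theta=0$, so $u$ vanishes on the image of
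$e_i\colon h^0(X)\to h^0(X)$. By the stable splitting of $(S^2)^q$, these
images generate the kernel of $\theta\colon h^0(X)\to\MU^{2q}(X)$. Hence $u$
vanishes on this kernel.

Now suppose that $x^*\xi_\MU=0$. By Proposition~\ref{generate}, we can write
$\xi=\gamma^*\theta-\gamma'^*\theta$. Then $x^*\gamma-x^*\gamma'$ lies in
the kernel of $\theta$, and $u$ sends it to $x^*\xi_\CH$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-chow}]
By Corollary~\ref{oka}, we may assume that $A=\cC(X)$. Surjectivity follows
from Proposition~\ref{lift}\,(i).

Let $x^*\xi_\CH$ lie in the kernel. Then $x^*\xi_\MU=\sum_ia_i\mu_i$ is a
finite sum with $a_i\in\MU^{-2r_i}$, $\mu_i\in\MU^{2(q+r_i)}(X)$, and
$r_i>0$. Apply Proposition~\ref{lift}\,(i) to each $\mu_i$ and replace $Y$
by a product. We may then assume that $\mu_i=x^*(\xi_i)_\MU$ with
$\xi_i\in\Omega^{q+r_i}(Y)$. The class $\xi-\sum_ia_i\xi_i$ has the same
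image in $\CH^q(Y)$ as $\xi$, and its image in $\MU^{2q}(X)$ is zero. So
$x^*\xi_\CH=0$ by Proposition~\ref{lift}\,(ii).
\end{proof}

\section{A remark on the remaining degrees}\label{s:rest}

It is observed in \cite[Remark~1.7]{Ao1} that the Arens--Royden formula does
not answer Question~\ref{q:taylor} for $n=1$. We show that no formula does.

\begin{proof}[Proof of Theorem~\ref{main-taylor}]
For $n=0$, use Theorem~\ref{aoki}. For $n\geq2$, the weight
$q=\lceil n/2\rceil$ satisfies $q<n\leq2q$, so Theorem~\ref{main} applies.

Suppose that $G$ is a finitary functor with natural isomorphisms
$G(A)\simeq H^1_\Bet(\Sp(A);\ZZ)$. Let $A$ be the algebra of continuous
functions on a closed annulus that are holomorphic in its interior. Let $A'$
be the disc algebra of a closed disc in that interior. Then $G(A)\simeq\ZZ$
and $G(A')=0$.

A generator of $G(A)$ comes from a finitely generated $\CC$-subalgebra of
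$A$. Let $B$ be the normalization of this subalgebra, and let $\xi\in G(B)$
be the resulting class. The elements of $B$ are holomorphic on the open
annulus, so $B\subset A'$. As $G(A')=0$, the class $\xi$ vanishes on a
finitely generated $\CC$-algebra $B'$ with $B\subset B'\subset A'$. Put
$Y=\Spec B$ and $Y'=\Spec B'$. Then $Y'\to Y$ is a dominant morphism of
irreducible varieties, and $Y$ is normal.

A loop $\lambda\colon S^1\to Y(\CC)$ gives a map $B\to\cC(S^1)$, and hence
an integer $w(\lambda)=\lambda^*\xi\in H^1_\Bet(S^1;\ZZ)$. Naturality for
$\cC(S^1\times[0,1])$ shows that $w(\lambda)$ depends only on the free
homotopy class of $\lambda$. Naturality for the $k$th power map of $S^1$
gives $w(\lambda^k)=k\,w(\lambda)$. If $\lambda$ lifts to $Y'(\CC)$, then
$w(\lambda)=0$. The core circle of the annulus gives a loop $\lambda_0$ with
$w(\lambda_0)=\pm1$.

On the other hand, over a dense Zariski open subset $Y_0\subset Y$, the map
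$Y'(\CC)\to Y(\CC)$ is a topological fiber bundle whose fibers are nonempty
and have finitely many path components. Since $Y$ is normal,
$\pi_1(Y_0(\CC))\to\pi_1(Y(\CC))$ is surjective. So some power $\lambda_0^k$
with $k>0$ is homotopic to a loop that lifts to $Y'(\CC)$. This gives
$\pm k=0$, a contradiction.
\end{proof}

Finally, the range in Theorem~\ref{main} cannot be enlarged.

\begin{proposition}\label{sharp}
Let $q\geq1$. For $1\leq n\leq q$, there is a Banach algebra for which
\eqref{e:cycle} is not injective. For $n=0$ and for $n>2q$, there is one for
which it is not surjective.
\end{proposition}

\begin{proof}
For $n>2q$, the source of \eqref{e:cycle} is a torsion group, so we can take
$\cC(S^n)$.

Let $0\leq m<q$. Let $A$ be the uniform closure of the Laurent polynomials
on $X=\{1/2\leq\lvert z_i\rvert\leq2\}\subset\CC^m$, so that $\Sp(A)=X$. The
torus $K=(S^1)^m$ is a semianalytic Stein compactum, so $\cO(K)$ is again
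regular noetherian and hence ind-smooth. The inclusion $K\subset X$ is a
homotopy equivalence and gives a map $A\to\cO(K)$.

For a smooth variety $Y$, the image of $H^m(Y;\QQ(q))$ in Betti cohomology
lies in the Hodge filtration step $F^qH^m(Y(\CC);\CC)$, which is zero since
$q>m$. Factoring through $\cO(K)$, we see that the rational cycle map of $A$
vanishes in degree $m$. For $m=0$, this shows that \eqref{e:cycle} is not
surjective in degree $0$.

Let $C$ be the cofiber from the proof of Theorem~\ref{main}. The vanishing
just proved shows that $H^m_\Bet(X;\QQ(q))\simeq\QQ$ injects into $H^m(C)$.
The kernel of \eqref{e:cycle} in degree $m+1$ is the cokernel of
$H^m_\Bet(X;\ZZ(q))\to H^m(C)$, so it contains $\QQ/\ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao1} K.~Aoki, \emph{The Oka principle for étale Chow groups},
arXiv:2609.09871.

\bibitem{Ao2} K.~Aoki, \emph{On motivic cohomology of commutative
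C*-algebras}, arXiv:2609.17621.

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on
complex manifolds}, Topology 1 (1962).

\bibitem{Ben} O.~Benoist, \emph{Étale cohomology of algebraic varieties over
Stein compacta}, Invent. Math.

\bibitem{Bin} J.~Bingener, \emph{Schemata über Steinschen Algebren},
Schriftenreihe Math. Inst. Univ. Münster (1976).

\bibitem{Deg} F.~Déglise, \emph{Bivariant theories in motivic stable
homotopy}, Doc. Math. 23 (2018).

\bibitem{Dru} A.~Druzhinin, \emph{Rigidity for smooth affine pairs over a
field}, arXiv:1809.04158.

\bibitem{DI} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and
$\Aff^1$-realizations}, Math. Z. 246 (2004).

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, and
M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8
(2020).

\bibitem{FW} E.~M.~Friedlander and M.~E.~Walker, \emph{Semi-topological
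$K$-theory}, Handbook of $K$-theory, Springer, 2005.

\bibitem{Fri} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces
analytiques complexes}, Invent. Math. 4 (1967).

\bibitem{Gab} O.~Gabber, \emph{Affine analog of the proper base change
theorem}, Israel J. Math. 87 (1994).

\bibitem{GN} G.~Garkusha and A.~Neshitov, \emph{Fibrant resolutions for
motivic Thom spectra}, arXiv:1804.07621.

\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic
cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem{HJNTY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro, and
M.~Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic
$K$-theory}, arXiv:2002.11439.

\bibitem{Hua} C.~Huang, \emph{Smoothing low-dimensional cycles in algebraic
cobordism}, arXiv:2605.04347.

\bibitem{KV} J.~Kollár and C.~Voisin, \emph{Flat pushforwards of Chern
classes and the smoothability of cycles below the middle dimension}, Ann. of
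Math. 200 (2024).

\bibitem{Lev} M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra
322 (2009).

\bibitem{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer,
2007.

\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory},
Princeton University Press, 1971.

\bibitem{Rio} J.~Riou, \emph{Algebraic $K$-theory, $\Aff^1$-homotopy and
Riemann--Roch theorems}, J. Topol. 3 (2010).

\bibitem{Ros} J.~Rosenberg, \emph{Comparison between algebraic and
topological $K$-theory for Banach algebras and C*-algebras}, Handbook of
$K$-theory, Springer, 2005.

\bibitem{Sch} M.~Schlichting, \emph{Hermitian $K$-theory, derived
equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra 221
(2017).

\bibitem{Spi} M.~Spitzweck, \emph{Relations between slices and quotients of
the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract
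algebraic varieties}, Invent. Math. 123 (1996).

\bibitem{SW} A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic
$K$-theory}, Ann. of Math. 136 (1992).

\bibitem{Tay} J.~L.~Taylor, \emph{Homotopy invariants for Banach algebras},
Proceedings of the ICM (Vancouver, 1974), vol.~2, 1975.

\bibitem{Tot} B.~Totaro, \emph{Torsion algebraic cycles and complex
cobordism}, J. Amer. Math. Soc. 10 (1997).

\end{thebibliography}

\end{document}
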